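\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Orbital Linearization of Smooth\\ Darboux Integrable Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
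Consider a smooth vector field near a non-nilpotent singular point in $\bbR^n$, with $n-1$ formally independent first integrals of the form $\prod G_j^{c_j}$, where the $G_j$ are smooth non-flat functions and the $c_j$ are complex numbers. We prove that in suitable smooth coordinates the vector field equals its linear part times a first integral, provided that its eigenvalues satisfy a Diophantine condition. This condition allows all resonances, and it is automatic when the purely imaginary eigenvalues are commensurable. It is also necessary: for every semisimple linear part which violates it, we construct a counterexample.
\end{abstract}

\section{Introduction}

In this paper we extend Zung's \emph{orbital linearization theorem} \cite{Z17} from smooth ($C^\infty$) first integrals to multivalued first integrals of Darboux type, and we find the exact range of eigenvalues for which the extension holds.

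\begin{thm}\label{thm:main}
Let $X$ be a smooth vector field near the origin $O$ of $\bbR^n$, $n\ge 2$, with $X(O)=0$. Suppose that:
\begin{enumerate}\itemsep=0pt
\item[{\rm i)}] {\rm (Darboux integrability)} there are smooth complex-valued functions $G_1,\dots,G_p$, not flat at $O$, and constants $c_{ij}\in\bbC$, such that $F_i=\prod_j G_j^{c_{ij}}$, $1\le i\le n-1$, are first integrals of $X$. This means that the forms $\omega_i=\sum_j c_{ij}\,\dd G_j/G_j$ satisfy $\omega_i(X)=0$ wherever $G=G_1\cdots G_p$ is non-zero;
\item[{\rm ii)}] {\rm (nondegeneracy)} $X$ has a non-zero eigenvalue at $O$, and the smooth form $G^{n-1}\omega_1\wedge\dots\wedge\omega_{n-1}$ is not flat at $O$;
\item[{\rm (D)}] {\rm (Diophantine condition)} let $\pm\ii\nu_1,\dots,\pm\ii\nu_d$ be the non-zero purely imaginary eigenvalues, and $\mu_1,\dots,\mu_m$ the eigenvalues with non-zero real part, listed with multiplicities. For each $a\in\bbZ_{\ge0}^m$ and each $\lambda\in\{0,\mu_1,\dots,\mu_m\}$ there are $\gamma,\tau>0$ such that
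\[
|\ii\langle k,\nu\rangle+\langle a,\mu\rangle-\lambda|\ge\gamma(1+|k|)^{-\tau}
\]
for all $k\in\bbZ^d$ for which the left-hand side is not zero.
\end{enumerate}
Then in some smooth coordinate system centered at $O$ we have
\begin{equation}\label{eq:nf}
X=FX^{(1)},\qquad X^{(1)}(F)=0,\qquad F(O)=1,
\end{equation}
with $X^{(1)}$ linear and semisimple and $F$ smooth.
\end{thm}

The normal form \eqref{eq:nf} is what Zung \cite{Z15} calls a \emph{geometric linearization}. None of the hypotheses can be relaxed. If \eqref{eq:nf} holds and $X^{(1)}=\sum\lambda_jx_j\partial/\partial x_j$ in complex linear coordinates, with $\lambda_1\ne0$, then the functions $x_jx_1^{-\lambda_j/\lambda_1}$, $j\ge2$, satisfy i) and ii). So under (D) these two conditions \emph{characterize} the geometrically linearizable vector fields with non-zero linear part. And every semisimple linear vector field which violates (D) is the linear part of a field which satisfies i) and ii) but is not even orbitally linearizable (Theorem~\ref{thm:sharp}).

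Condition (D) holds whenever $d=0$ or the $\nu_j$ are pairwise commensurable, because the numbers $\langle k,\nu\rangle$ then form a discrete group. By Proposition~\ref{prop:formal} this is always so if the exponents $c_{ij}$ are integers. Hence:

\begin{cor}\label{cor}
If $X$ satisfies {\rm i)} and {\rm ii)} with first integrals $F_i$ which are quotients of smooth functions, then $X$ has the normal form \eqref{eq:nf}.
\end{cor}

The theorem of \cite{Z17} is the case of smooth $F_i$, under the further hypothesis that $k$ of them have independent differentials at $O$, where $k$ is the multiplicity of the eigenvalue $0$. That this hypothesis is redundant was proved there for $n=2$ and conjectured in general; this is a special case of Corollary~\ref{cor}. Smooth first integrals force all the eigenvalues to be commensurable, whereas Theorem~\ref{thm:main} covers quasi-periodic motion and any mixture of zero, elliptic and hyperbolic directions. In another direction, Jiang \cite{J16} linearized weakly hyperbolic integrable systems, which consist of commuting vector fields and smooth first integrals. Here neither a second vector field nor a single smooth first integral is given. Finally, Zung \cite{Z18} proved that \emph{analytic} Darboux integrable vector fields have a convergent normalization with no arithmetic condition. Theorem~\ref{thm:sharp} shows that the smooth category behaves differently.

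Section~\ref{sec2} contains the linearization up to a flat term at $O$, and reduces the theorem to a linearization up to a term which is flat along the whole center subspace. The latter is obtained in Section~\ref{sec3} by an iteration with smoothing in the manner of Moser \cite{Mo}. As in the analytic theory of Bruno \cite{Br} and Stolovitch \cite{Sto}, the iteration works because the resonant terms are proportional to the linear part. In the smooth case this does not follow from the Taylor series at $O$, and our main task is to deduce it, approximately, from the first integrals (Section~\ref{sec:res}). Section~\ref{sec4} shows that (D) is necessary.

\section{Preliminary results}\label{sec2}

We identify linear maps with linear vector fields and write $A$ for the linear part of $X$, so that $[A,w](x)=Dw(x)Ax-Aw(x)$. The forms $\alpha_i=G\omega_i$ are smooth, and $\Omega=\alpha_1\wedge\dots\wedge\alpha_{n-1}$ is not flat at $O$. The $C^k$ norm is denoted by $\|\cdot\|_k$.

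\subsection{Invariance of the logarithmic forms}

The zero set of $G$ need not be invariant, so the following lemma requires a proof.

\begin{lem}\label{lem:flow}
On an open set, let $G$ be a smooth function which is flat at no point, $\alpha$ a smooth $1$-form, and $X$ a smooth vector field with flow $\varphi_t$. If $\alpha(X)=0$ and $\omega=\alpha/G$ is closed, then $\varphi_t^*\omega=\omega$ wherever both sides are defined.
\end{lem}

\begin{proof}
The set $\{G=0\}$ is covered by countably many hypersurfaces $\Sigma$, namely the regular parts of the zero sets of the real and imaginary parts of $G$ and its partial derivatives. Apply Sard's theorem to the maps $(t,x')\mapsto\varphi_{-t}(x')$, $x'\in\Sigma$. For almost every $x$, the set $Z$ of times at which $G(\varphi_tx)=0$ is then countable.

Fix such an $x$. Let $\hat\omega(t)$ be the Taylor series of $\varphi_t^*\alpha$ at $x$ divided by that of $\varphi_t^*G$. The level sets of $t\mapsto\hat\omega(t)$ are closed, as one sees by clearing denominators. Since $L_X\omega=0$, this map is locally constant outside $Z$. The times near which it is not constant thus form a closed countable set without isolated points, and such a set is empty. Hence $G\,\varphi_t^*\alpha=(\varphi_t^*G)\,\alpha$ almost everywhere, and so everywhere.
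\end{proof}

\subsection{Linearization up to a flat term}

\begin{prop}\label{prop:formal}
Under {\rm i)} and {\rm ii)}, $A$ is semisimple, and in some smooth coordinates $X=U(A+R)$, where $U(O)=1$ and $R$ is flat at $O$. If the $c_{ij}$ are integers, then the eigenvalues of $A$ are rational multiples of one of them.
\end{prop}

\begin{proof}
We work over the field of fractions of formal series. Put the Taylor series of $X$ in real Poincar\'e--Dulac form $S+Y$: here $S=\sum\lambda_jx_j\partial/\partial x_j$ in complex linear coordinates, $\lambda_1\neq0$, $[S,Y]=0$, and $Y$ has nilpotent linear part. For a $\bbQ$-linear map $\phi\colon\bbC\to\bbC$, put $S_\phi=\sum\phi(\lambda_j)x_j\partial/\partial x_j$.

Any function or form $\beta/g$ preserved by $X$ is preserved by $S_\phi$. This is the conservation theorem of \cite{JRZ}; here is a short proof. The space of pairs of series $(g',\beta')$ with $g\beta'=g'\beta$ is stable under $L_X$. On each jet space, $L_S$ is the semisimple part of $L_X$ and $L_{S_\phi}$ is a polynomial in $L_S$, hence in $L_X$. So $gL_{S_\phi}\beta=S_\phi(g)\beta$ to every order.

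In particular $\dd(\omega_i(S))=L_S\omega_i=0$, and $\omega_i(Y)=-\omega_i(S)$ is a constant. We may assume that the linear part of $Y(x_j)$ involves only the $x_l$ with $l>j$. Give $x_1,\dots,x_n$ increasing weights in $(1,2)$. The weighted order is a valuation, and $Y$ strictly raises the weighted order of each non-zero series. Thus the constant $\omega_i(Y)=\sum_jc_{ij}Y(G_j)/G_j$ has positive valuation, so it is zero.

By ii) it follows that $Y=fS$ for some fraction $f$. In fact $f$ is a series. If $S$ has rank at least $2$, this is because $fx_j$ is a series for two values of $j$. If $S$ has rank $1$, it is because $[S,Y]=0$ makes $Y(x_1)$ divisible by $x_1$. The linear part $f(O)S$ of $Y$ is nilpotent, so $f(O)=0$ and $A=S$. Borel's theorem gives the first assertion.

If the $c_{ij}$ are integers, then the $F_i$ are fractions. So $S_\phi(F_i)=0$, and $S_\phi\wedge S=0$ by ii). Taking $\phi$ with values in $\bbQ$ and $\phi(\lambda_1)=1$, we get $\lambda_j=\phi(\lambda_j)\lambda_1$.
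\end{proof}

\subsection{The homological equation}

From now on $A$ is semisimple and non-zero. Split $\bbR^n$ into invariant lines and planes, and choose a Euclidean structure for which they are orthogonal and
\[
A=H+J,\qquad H\text{ symmetric},\quad J\text{ skew-symmetric},\quad [H,J]=0.
\]
Let $E^c=\ker H$, $E^-$ and $E^+$ be the center, stable and unstable subspaces. We write $x=(z,y)$ with $z\in E^c$ and $y\in E^-\oplus E^+$, and
\[
D_b=\{|z|\le b,\ |y|\le1\}.
\]
Let $y_1,\dots,y_m$ be complex linear coordinates with $A(y_j)=\mu_jy_j$. The torus $\bbT^d$ acts on $E^c$ by rotating the invariant planes. Each smooth function $u$ on a ball $|z|\le b$ has a Fourier expansion $\sum u_k$ for this action, with $A(u_k)=\ii\langle k,\nu\rangle u_k$ and $\|u_k\|_j\le C_{j,l}(1+|k|)^{-l}\|u\|_{j+l}$. If $e\in\bbC^n$ and $Ae=\lambda e$, then
\begin{equation}\label{eq:weight}
[A,u_ky^ae]=\big(\ii\langle k,\nu\rangle+\langle a,\mu\rangle-\lambda\big)u_ky^ae.
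\end{equation}
Condition (D) bounds these factors for every eigenvalue $\lambda$, since $\lambda=\pm\ii\nu_j$ amounts to a shift of $k$.

\begin{lem}\label{lem:homol}
Assume {\rm (D)}. Let $P$ be a smooth real vector field on $D_b$, $1\le b\le2$, which is polynomial of degree at most $r$ in $y$. Then
\[
P=[A,w]+fA+N,
\]
where $w,f,N$ are real and polynomial in $y$, of degrees at most $r,r,r+1$, and:
\begin{enumerate}\itemsep=0pt
\item[{\rm a)}] $\|w\|_j+\|f\|_j+\|N\|_j\le C_{j,r}\|P\|_{j+\tau(r)}$ for all $j$;
\item[{\rm b)}] $N$ commutes with $H$ and with $J$;
\item[{\rm c)}] if $P$ vanishes for $|z|\le b'$, then so do $w$, $f$ and $N$;
\item[{\rm d)}] $\|N\|_0\le C\|N\wedge A\|_1$ on each $D_{b'}$, $0<b'\le b$, with $C$ depending only on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $P$ into terms $u_ky^ae$. Let $\bar P$ be the sum of the terms whose factor in \eqref{eq:weight} is zero, and $w$ the sum of the other terms divided by their factors. Then $\bar P$ commutes with $H$ and $J$.

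Use coordinates $(c,u)\in\ker A\oplus\operatorname{im}A$. Put $p=\operatorname{rank}A$ and $\Theta=\sum u_i\partial/\partial u_i$. For $l\geq1$ the operator $\Theta+l$ has the inverse $g\mapsto\int_0^1t^{l-1}g(c,tu)\,\dd t$. This inverse commutes with $H$ and $J$ and does not increase the $C^j$ norms on any $D_{b'}$. Write $\bar P=(\bar P',A\bar\xi)$, and put
\[
f=(\Theta+p)^{-1}\operatorname{div}_u\bar\xi,\qquad N=\bar P-fA=(N',A\xi).
\]
Then a), b), c) hold, and $\operatorname{div}_u\xi=0$. Consequently
\[
\sum_i\frac{\partial}{\partial u_i}(u_iN')=(\Theta+p)N',\qquad
\sum_i\frac{\partial}{\partial u_i}(u_i\xi_j-u_j\xi_i)=(\Theta+p-1)\xi_j.
\]
The expressions being differentiated are linear combinations of the components of $N\wedge A$. This proves d) if $p\ge2$. If $p=1$, then $\xi$ does not depend on $u$, and $\xi(c,0)=0$ because $[A,N]=0$. So $\xi=0$, and d) holds again.
\end{proof}

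\subsection{Reduction to a normalization along the center subspace}

The next lemma is of a classical kind, cf.\ \cite{Ch,St,Ta}. We prove it by Nelson's method \cite{Ne}.

\begin{lem}\label{lem:flat}
If a vector field $R$ is flat along $E^c$ near $O$, then $A+R$ is smoothly conjugate to $A$ near $O$. If a function $f$ is flat along $E^c$ near $O$, then $f=A(u)$ near $O$ for some smooth $u$.
\end{lem}

\begin{proof}
Cut off $R$ so that it has compact support. The derivatives of each order $k\geq1$ of the flow $\varphi_t$ of $A+R$ are then bounded by $C_ke^{C_k|t|}$. The maps $W_t=\varphi_{-t}\circ e^{tA}$ satisfy
\[
DW_t\cdot A-(A+R)\circ W_t=\partial_tW_t=-(D\varphi_{-t}\cdot R)\circ e^{tA}.
\]
For $x\in E^c\oplus E^-$, the point $e^{tA}x$ approaches $E^c$ exponentially as $t\to+\infty$. So all derivatives of $\partial_tW_t$ at $x$ decay faster than any exponential, locally uniformly in $x$. The jets of $W_t$ along $E^c\oplus E^-$ therefore converge. By Borel's theorem the limit is the jet of a smooth map, which is tangent to the identity at $O$. After conjugating by it and cutting off again, we may assume that $R$ is flat along $E^c\oplus E^-$. As $t\to-\infty$, \emph{every} point $e^{tA}x$ approaches this subspace exponentially. So the new maps $W_t$ converge with all derivatives to a conjugacy.

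For $f$, apply the same two steps to $u_t=-\int_0^tf\circ e^{t'A}\,\dd t'$, which satisfies $A(u_t)=f-f\circ e^{tA}$.
\end{proof}

\begin{lem}\label{lem:reduction}
Assume {\rm (D)}. If $X=U(A+R)$, where $U(O)=1$ and $R$ is flat along $E^c$ near $O$, then $X$ has the normal form \eqref{eq:nf}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flat} we may assume that $R=0$. We claim that
\begin{equation}\label{eq:cohom}
1/U=g+A(u),\qquad A(g)=0,
\end{equation}
for some smooth real functions $g,u$. By Fourier expansion and (D), each term of the Taylor series of $1/U$ in $y$ can be written as $g_a(z)y^a+A(u_a(z)y^a)$, with $g_a,u_a$ smooth on a fixed ball and $A(g_ay^a)=0$. Moreover $g_a=0$ unless $\operatorname{Re}\langle a,\mu\rangle=0$. By Dickson's lemma, the exponents $a$ with this property form a monoid with finitely many generators $a_1,\dots,a_l$. Put $Q=(y^{a_1},\dots,y^{a_l})$, so that $A(|Q|^2)=0$, and write each such $y^a$ as a monomial $Q^{\beta(a)}$. Let $\chi$ be a cut-off function equal to $1$ near $0$. For small enough $t_a>0$, the Borel series
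\[
g=\sum_ag_a(z)\,Q^{\beta(a)}\chi(|Q|^2/t_a)
\]
is a smooth function of $(z,Q)$. It defines a first integral of $A$ with Taylor series $\sum g_ay^a$. Realize $\sum u_ay^a$ by a smooth function, remove the flat remainder by Lemma~\ref{lem:flat}, and take real parts. This proves \eqref{eq:cohom}.

We have $g(O)=1$, and we may assume that $u(O)=0$. The local diffeomorphism $\psi(x)=e^{(u(x)/g(x))A}x$ preserves $g$ and satisfies $D\psi\cdot A=(Ug)^{-1}A\circ\psi$. Hence $\psi_*X=g^{-1}A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

Fix an integer $h$ which bounds the orders of vanishing of $G$ and $\Omega$ at $O$. Constants may depend on $A$ and $h$, unless they are said to depend only on $n$.

\subsection{The iteration}

By a \emph{system} on $D_b$ we mean a smooth tuple $\cS=(X,G,\alpha_1,\dots,\alpha_{n-1})$ such that $X$ is real, $X-A$ is flat at $O$, $G$ is nowhere flat, the forms $\alpha_i/G$ are closed, and $\alpha_i(X)=0$. Let $|\cS|_{k,s}$ be the maximum of $s^{|\beta|}\sup|\partial^\beta u|$ over $|\beta|\le k$ and all components $u$ of $\cS$.

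Let $\theta>0$ be a small constant which depends only on $n$. We call $\cS$ \emph{$\eps$-close} if $\|X-A\|_0\le\eps$ and if, at every point $(z,0)\in D_b$, each of $G$ and $\Omega=\alpha_1\wedge\dots\wedge\alpha_{n-1}$ has a partial derivative of order at most $h$ whose size is at least $\eps^\theta$.

\begin{prop}\label{prop:step}
Assume {\rm (D)}. For every large integer $r$ and every integer $\ell\ge\ell_*(r)$, there are an integer $K$ and constants $\eps_*>0$, $C_0,C_1,\dots$ with the following property. Let $0<\eps\le\eps_*$, and put
\[
\delta=\eps^{2/r},\qquad s=\eps^{1/\ell},\qquad\Delta(z,y)=(z,\delta y).
\]
Let $\cS$ be an $\eps$-close system on $D_b$, $1+s\le b\le2$, with $|\cS|_{K,s}\le\eps^{-\theta}$. Then there are a vector field $w$ and a function $f$ on $D_{b-s}$, both zero near $\{z=0\}$, such that $\Phi=\Delta\circ(\id+w)$ maps $D_{b-s}$ into $D_b$ and
\[
\cS^+=(X^+,\Phi^*G,\Phi^*\alpha_1,\dots,\Phi^*\alpha_{n-1}),\qquad X^+=\frac{\Phi^*X}{1+f},
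\]
is an $\eps^{5/4}$-close system. Moreover,
\begin{gather}
\|w\|_r+\|f\|_r+\|X^+-A\|_r\le\eps^{1/2},\label{eq:low}\\
|\cS^+|_{k,s^{9/8}}\le C_k\eps^{-\theta/8}|\cS|_{k,s}\quad\text{for all }k.\label{eq:high}
\end{gather}
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell_0\ge9$ and integers $r(\ell)\to\infty$ such that Proposition~\ref{prop:step} applies to $(r(\ell),\ell)$ for all $\ell\ge\ell_0$. We may assume that $C_K\eps_*^{\theta/8}\le1$. Say that an $\eps$-close system \emph{admits} $\ell$ if $\eps\le\eps_*$ and $|\cS|_{K,s}\le\eps^{-\theta}$, with $\eps_*,K,s$ corresponding to this $\ell$.

By Proposition~\ref{prop:formal}, after division by a function we may assume that $X-A$ is flat at $O$. Pull back $(X,G,\alpha_i)$ by $x\mapsto tx$, where $t=\eps_0^{\theta/(2h+2n)}$. On $D_2$, each $C^k$ norm of $X-A$ is then smaller than any power of $t$, and those of $G,\alpha_i$ stay bounded as $t\to0$. Each of $G,\Omega$ has a derivative of order at most $h$ bounded below by $\mathrm{const}\cdot t^{h+n}$. So for small $\eps_0$ we get an $\eps_0$-close system $\cS_0$ which admits $\ell_0$.

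Now apply Proposition~\ref{prop:step} repeatedly, with $\eps_{j+1}=\eps_j^{5/4}$. If step $j$ uses the value $\ell$, then
\[
\eps_{j+1}^{1/\ell}\le\eps_{j+1}^{1/(\ell+1)}\le s_j^{9/8},\qquad
\eps_{j+1}^\theta|\cS_{j+1}|_{k,s_j^{9/8}}\le C_k\eps_j^{\theta/8}\cdot\eps_j^\theta|\cS_j|_{k,s_j}.
\]
Hence $\cS_{j+1}$ admits $\ell$, and after finitely many steps with this $\ell$ the system admits $\ell+1$. We then increase $\ell$ by one. In this way $r_j\to\infty$ and $s_{j+1}\le s_j^{9/8}$. For small $\eps_0$ we have $\sum s_j<1$, so the radii $b_{j+1}=b_j-s_j$ stay above $1$.

Let $\Lambda_j=\Delta_0\cdots\Delta_j$. It multiplies $y$ by $\delta_0\cdots\delta_j$, which is $\eps_j^{o(1)}$ because $r_j\to\infty$. On the convex set $V_j=\Lambda_j(D_{b_{j+1}})$ put
\[
\psi_j=\Lambda_j\circ(\id+w_j)\circ\Lambda_j^{-1},\qquad\tilde f_j=f_j\circ\Lambda_j^{-1},\qquad\tilde X_j=(\Lambda_j)_*X_{j+1}.
\]
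Then $\psi_j(V_j)\subset V_{j-1}$. With $\Psi_j=\psi_0\circ\dots\circ\psi_j$, $U_{-1}=1$ and $U_j=(U_{j-1}\circ\psi_j)(1+\tilde f_j)$, we have $\Psi_j^*X_0=U_j\tilde X_j$.

Fix $k$. By \eqref{eq:low}, the $C^k$ norms of $\psi_j-\id$, $\tilde f_j$ and $\tilde X_j-A$ on $V_j$ are at most $\eps_j^{1/3}$ for large $j$. By the chain rule, the $C^k$ norms of $\Psi_j$ and $U_j$ grow at step $j$ by a factor at most $1+C\eps_j^{1/3}$, so they are bounded. The bounds for $k+1$ then show that $\Psi_j-\Psi_{j-1}$ and $U_j-U_{j-1}$ are at most $C\eps_j^{1/3}$ in $C^k(V_j)$.

Thus the $\infty$-jets of $\Psi_j$ and $U_j$ converge along $\{|z|\le1,\ y=0\}$. By Borel's theorem their limits are, near $O$, the jets of a smooth map $\Psi$ and a smooth function $U$. Since all the $w_j,f_j$ vanish near $O$, the map $\Psi$ is tangent to the identity at $O$ and $U(O)=1$. The field $\Psi^*X_0-UA$ is flat along $E^c$, and Lemma~\ref{lem:reduction} finishes the proof.
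\end{proof}

\subsection{Removal of the non-resonant part}

We now begin the proof of Proposition~\ref{prop:step}. The parameters are chosen in the order $\theta,r,\ell,K,\eps_*$, and $r$ is so large that $\delta^{h+n}\ge\eps^{\theta/8}$. We write
\[
a\lesssim a'\quad\text{if}\quad a\le\eps^{-C\theta}a'\ \text{ with $C$ depending only on $n$}.
\]
Thus $1/\delta\lesssim1$. We have $s^{-p}\lesssim1$ for each exponent $p$ below which is independent of $\ell$ and $K$, because $\ell$ is large. Each constant independent of $\eps$ is $\lesssim1$, because $\eps_*$ is small. And $a\lesssim\eps^ca'$ with $c=c(n)>0$ implies $a\le a'/2$, because $\theta$ is small.

For a function or tensor field, $u=O(a)$ means that $\|u\|_k\lesssim a$, where $k$ depends only on $r$ and may be prescribed in advance. For a vector or matrix it means that the norm is $\lesssim a$. We use two more scales,
\[
s_1=s^{9/8},\qquad\rho=s^2.
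\]

Let $R=\Delta^*X-A$ on $\{|z|\le b,\ |y|\le2\}$. We have $\|R\|_0\lesssim\eps$ and $\|R\|_K\lesssim s^{-K}$. The interpolation inequality $\|R\|_k\le C\|R\|_0^{1-k/K}\|R\|_K^{k/K}$ gives $R=O(\eps)$ when $K$ is large. Also $\Delta^*G,\Delta^*\alpha_i=O(1)$. A derivative of one of these three objects which involves $r+1$ differentiations in $y$ carries a factor $\delta^r=\eps^2$. So each of them differs by $O(\eps^2)$ from its Taylor polynomial of degree $r$ in $y$.

Let $u(z)$ be a coefficient of this polynomial for $R$. It is flat at $z=0$, and $\|u\|_{K-r}\lesssim s^{-K}$. Take a fixed smooth kernel supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,K$, and convolve $u$ with its rescaling to radius $s_1$. Multiply the result by $1-\chi(z/s_1)$, where $\chi=1$ for $|z|\le1$ and $\chi=0$ for $|z|\ge2$. By Taylor's formula these two operations change $u$ by $\lesssim s_1^{K-r-k}s^{-K}$ in $C^k$, hence by $O(\eps^2)$ when $K$ is large. We obtain a field $P=R+O(\eps^2)$ on $D_{b-s_1}$, polynomial in $y$ and zero for $|z|\le s_1$. Its coefficients are bounded in $C^k$ by $C_ks_1^{-k}\|u\|_0$ for all $k$.

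Decompose $P=[A,w]+fA+N$ by Lemma~\ref{lem:homol}. Then $w,f,N$ are $O(\eps)$, they vanish for $|z|\le s_1$, and their $C^k$ norms are at most $C_k\eps^{1/2}s_1^{-k}$ for all $k$. Define $\cS^+$ on $D_{b-2s_1}$ as in the proposition. Since $\eps^{1/2}\le s_1$ and $1/\delta\le\eps^{-\theta/8}$, the chain rule gives \eqref{eq:high}. Taylor's formula gives $\Phi^*X=A+R-[A,w]+O(\eps^2)$, and therefore
\begin{equation}\label{eq:avg}
X^+=A+N+\cE,\qquad\cE=O(\eps^2).
\end{equation}
This implies \eqref{eq:low}. The lower bounds for the derivatives of $G$ and $\Omega$ become $\delta^{h+n}\eps^\theta-O(\eps)\ge\eps^{5\theta/4}$. So Proposition~\ref{prop:step} will follow from the estimate
\begin{equation}\label{eq:goal}
|N|\le\eps^{4/3}\quad\text{on }D_{b-s}.
\end{equation}

\subsection{Smallness of the resonant part}\label{sec:res}

From now on $G,\alpha_i,\Omega$ refer to $\cS^+$. Since $(\id+w)^*u=u+L_wu+O(\eps^2)$ for $u=O(1)$, both $G$ and $\alpha_i$ differ by $O(\eps^2)$ from polynomials of degree at most $2r$ in $y$.

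A \emph{box} is a set $Q=\{|z-z_0|\le t,\ |y|\le1\}\subset D_{b-2s_1}$ whose radius $t$ lies in $[\rho/2,3\rho]$. Expand $G,\alpha_i,N$ to degree $2r$ in $y$, and then to degree $K-2r-1$ in $z-z_0$. The second expansion has an error $\lesssim\rho^{K-2r-k}s_1^{-K}$ in $C^k(Q)$. So on each box \emph{these objects differ by $O(\eps^2)$ from polynomials of degree less than $K$}.

For polynomials of bounded degree on a box rescaled to unit size, all norms are equivalent, and
\begin{equation}\label{eq:poly}
\|p\|\,\|p'\|\le C\|pp'\|,\qquad\|p\|\inf_{c\in\bbC}\|p'-cp\|\le C\|p\,\dd p'-p'\dd p\|.
\end{equation}
Both inequalities follow from compactness; for the second, take $p,p'$ orthonormal. We may apply these facts to products and derivatives of $G,\alpha_i,N$, at the cost of factors $\lesssim1$ and of additive errors $\lesssim\eps^2$. In particular,
\begin{equation}\label{eq:lower}
1\lesssim\sup_Q|G|,\qquad1\lesssim\sup_Q|\Omega|\qquad\text{for every box }Q.
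\end{equation}

The torus $\bbT^q$, $q\le n/2$, which rotates all the invariant planes acts on each $D_{b'}$, and $e^{tJ}$ is the action of $t\varpi$ for some $\varpi\in\bbR^q$. The vector $\varpi$ need not be Diophantine. We therefore choose a time scale which avoids its small divisors.

\begin{lem}\label{lem:time}
Put $\kappa=1/(24n)$. There is $\sigma\in[\eps^{3/2},\eps^{4/3}]$ such that the following holds with $T=\eps^{\kappa/2}/\sigma$. Let $g_0,g_1$ be vector-valued trigonometric polynomials on $\bbT^q$ of degree at most $1/\rho$, with $|g_0|+T|g_1|\lesssim1$, and let $0\le t_0\lesssim T$. If
\[
|g_0(t\varpi)+(t-t_0)g_1(t\varpi)|\lesssim\eps^\kappa\qquad\text{for }t_0\le t\le t_0+T,
\]
then $|g_0(0)|+T|g_1(0)|\lesssim\eps^\kappa$.
\end{lem}

\begin{proof}
Let $V(t)$ be the real span of the $k\in\bbZ^q$ with $|k|\le2/\rho$ and $|\langle k,\varpi\rangle|\le t$. Divide $[\eps^{3/2},\eps^{4/3}]$ into $n$ intervals of the form $[\sigma\eps^{2\kappa},\sigma\eps^{-2\kappa}]$. As $q<n$, the space $V(t)$ is constant on one of them, and this determines $\sigma$. If $|k|\le2/\rho$ and $|\langle k,\varpi\rangle|\le\sigma\eps^{-\kappa}$, then $k\in V(\sigma\eps^{2\kappa})$. Cramer's rule then gives $|\langle k,\varpi\rangle|\le C\rho^{-q}\sigma\eps^{2\kappa}\le\sigma\eps^\kappa$. So for $|k|\le2/\rho$,
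\[
\text{either}\quad T|\langle k,\varpi\rangle|\le\eps^{3\kappa/2}\quad\text{or}\quad T|\langle k,\varpi\rangle|\ge\eps^{-\kappa/2}.
\]
Write $k\sim k'$ if $k-k'$ satisfies the first inequality. This is an equivalence relation on $\{|k|\le1/\rho\}$, a set with $\lesssim1$ elements.

Put $t=t_0+Tu$. Multiply the given function by $\psi(u)e^{-\ii t\langle k',\varpi\rangle}$, where $\psi\in C_c^\infty(0,1)$, and integrate in $u$. Two integrations by parts show that the modes $k\not\sim k'$ contribute $O(\eps^\kappa)$. For $k\sim k'$ we have $e^{\ii t\langle k-k',\varpi\rangle}=1+O(\eps^\kappa)$. Hence
\[
\sum_{k\sim k'}\Big(\hat g_0(k)\int\psi\,\dd u+T\hat g_1(k)\int u\psi\,\dd u\Big)=O(\eps^\kappa).
\]
Choose $\psi$ so that the two integrals are $(1,0)$, and then $(0,1)$, and sum over the classes.
\end{proof}

Since $N=0$ on $D_{s_1}$, repeated use of the next lemma gives \eqref{eq:goal}.

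\begin{lem}\label{lem:propagate}
Let $s_1\le b'\le b-s$. If $|N|\le\sigma$ on $D_{b'}$, then $|N|\le\sigma$ on $D_{b'+\rho}$.
\end{lem}

\begin{proof}
Put $\eta=\sigma\eps^{\kappa/2}$, so that
\[
\sigma T=\eps^{\kappa/2},\qquad\eta T=\eps^\kappa,\qquad\eps^2\le\eta,\qquad T\ge1/\eps.
\]
By the equivalence of norms on boxes, $N=O(\sigma)$ on $D_{b'}$. We will improve $\sigma$ to $\eta$.

Fix $i$, and write $\alpha=\alpha_i$, $\omega=\alpha/G$ and $v=(G,\alpha)$. For pairs consisting of a function and a $1$-form, put $\{(g,\beta),(g',\beta')\}=g\beta'-g'\beta$. Let $j_xu$ denote the $6r$-jet of $u(x+\cdot)$ at $0$; the bracket also makes sense for such jets. In Steps 1--4 we show that
\begin{equation}\label{eq:jet}
j_{x_0}\{v,L_Nv\}=O(\eta)\qquad\text{for }x_0=(z_0,0),\quad|z_0|\le b'-\rho.
\end{equation}

\emph{Step 1: a long orbit near $E^c$.} Let $\cE_t,v_t,\omega_t$ be the pull-backs of $\cE,v,\omega$ by $e^{tJ}$. By \eqref{eq:avg}, in the rotating frame $x=e^{tJ}\xi$ the equation $\dot x=X^+(x)$ becomes $\dot\xi=Y_t(\xi)$, where $Y_t=H+N+\cE_t$. Let $T'=C_*T$, where $C_*$ depends only on $r$ and is fixed in Step 3. Denote by $Z_t^c,Z_t^-,Z_t^+$ the components of $N+\cE_t$ in $E^c,E^-,E^+$, and consider the following equations for $\xi=(z,y)$:
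\begin{align*}
z(t)&=z_0+\int_0^tZ^c_u(\xi(u))\,\dd u,\\
y(t)&=\int_0^te^{(t-u)H}Z_u^-(\xi(u))\,\dd u-\int_t^{T'}e^{(t-u)H}Z_u^+(\xi(u))\,\dd u.
\end{align*}
We have $N+\cE_t=O(\sigma)$, $\sigma\le\eps^{4/3}$ and $\sigma T'\lesssim\eps^{\kappa/2}$. So the right-hand sides define a contraction of the set of continuous paths on $[0,T']$ with $|z-z_0|\le\rho$ and $|y|\le\eps$. Its fixed point is an orbit $\xi(t)$ of $Y_t$. Note that $N(x_0)\in E^c$, because $[H,N]=0$. For $t,t'\in[0,T']$ we get
\begin{equation}\label{eq:orbit}
\xi(t)=x_0+O(\eps^{\kappa/2}),\qquad\xi(t)-\xi(t')=(t-t')N(x_0)+O(\eps^\kappa).
\end{equation}

\emph{Step 2: an invariant family of subspaces.} Let $M(t)$ be the vector space of the jets $j_{\xi(t)}(g,\beta)$, where $(g,\beta)$ runs over the smooth germs at $\xi(t)$ such that $\beta=g\omega_t$ wherever $\omega_t$ is defined. It contains $j_{\xi(t)}v_t$, and the bracket of any two of its elements is zero.

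By Lemma~\ref{lem:flow}, the flow of $Y_t$ transports the forms $\omega_t$ into each other. So it transports the spaces $M(t)$ into each other, with no error. The transport of jets along $\xi(t)$ is given by $\dot U=-B(t)U$, where $B(t)$ is the Lie derivative along the field $Y_t(\xi(t)+\cdot)-Y_t(\xi(t))$, which vanishes at $0$. By \eqref{eq:orbit},
\[
B(t)=\cH+\cN+O(\eta),
\]
where $\cH$ and $\cN=O(\sigma)$ are the Lie derivatives along $H$ and $N(x_0+\cdot)-N(x_0)$. These two operators commute, because $[H,N]=0$ and $Hx_0=HN(x_0)=0$. The operator $\cH$ is diagonalizable with real eigenvalues, and we fix a Hermitian norm for which it is self-adjoint.

\emph{Step 3: elimination of $\cH$.} This step is a finite-time version of the observation that a recurrent point of a real diagonal flow on a projective space is fixed, cf.\ \cite{Fu}. Let $\bm(t)$ be the exterior product of a transported basis of $M(t)$. It satisfies $\dot\bm=-(\cH+\cN+O(\eta))\bm$, with the induced operators on the exterior power.

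Take two consecutive eigenvalues of $-\cH$ on this exterior power, at distance $\gamma$ from each other. Split $\bm=\bm_++\bm_-$ into the parts above and below this gap. There is $\eta_1$ with $\eta\le\eta_1\lesssim\eta$ such that
\[
\frac{\dd}{\dd t}\log\frac{|\bm_+|}{|\bm_-|}\ge\gamma-2\|\cN\|-O(\eta)\Big(\frac{|\bm|}{|\bm_+|}+\frac{|\bm|}{|\bm_-|}\Big)\ge\frac\gamma2
\]
whenever $\eta_1\le|\bm_+|/|\bm_-|\le1/\eta_1$. So the ratio crosses this range at most once, in a time at most $(4/\gamma)\log(1/\eta_1)\le T$.

The number of gaps is bounded in terms of $r$. If $C_*$ is large, there is therefore an interval $[t_0,t_0+T]\subset[0,T']$ which avoids all these crossings. On it, $\bm(t)$ makes an angle $O(\eta)$ with an eigenspace of $\cH$, whose eigenvalue $\lambda$ is constant by continuity. Thus $\dot\bm=-(\lambda+\cN)\bm+O(\eta|\bm|)$, and Gronwall's inequality gives
\[
e^{t(\lambda+\cN)}\bm(t_0+t)=\bm(t_0)+O(\eps^\kappa|\bm(t_0)|),\qquad0\le t\le T.
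\]
In other words, the subspace $e^{t\cN}M(t_0+t)$ is at distance $O(\eps^\kappa)$ from $M(t_0)$.

\emph{Step 4: separation of $N$ from $J$.} Put $x_1=\xi(t_0)$, and let $\Pi$ be the orthogonal projection onto $M(t_0)^\perp$. For a pair $u=O(1)$ and $0\le t\le T$, Taylor's formula and \eqref{eq:orbit} give
\[
e^{t\cN}j_{\xi(t_0+t)}u=j_{x_1}(u+tL_Nu)+O(\eps^\kappa).
\]
Take $u=v_{t_0+t}$. By Step 3, the functions
\[
g_0(\vartheta)=\Pi j_{x_1}(\vartheta^*v),\qquad g_1(\vartheta)=\Pi j_{x_1}(L_N\vartheta^*v),\qquad\vartheta\in\bbT^q,
\]
satisfy the inequalities assumed in Lemma~\ref{lem:time}. Their derivatives of order $l=K-7r$ are $\lesssim s_1^{-l}$. So truncating their Fourier series at degree $1/\rho$ changes them by $\lesssim(\rho/s_1)^l\le\eps^4$, and the lemma applies.

We conclude that $j_{x_1}v$ and $j_{x_1}L_Nv$ are at distances $O(\eps^\kappa)$ and $O(\eta)$ from $M(t_0)$. Their sizes are $O(1)$ and $O(\sigma)$, and the bracket vanishes on $M(t_0)$. Hence $j_{x_1}\{v,L_Nv\}=O(\eta)$. Moving the base point to $x_0$ costs $O(\sigma\eps^{\kappa/2})=O(\eta)$. This proves \eqref{eq:jet}.

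\emph{Step 5: conclusion.} Put $a=\alpha(N)$. Since $\omega$ is closed,
\[
\{v,L_Nv\}=G^2L_N\omega=G\,\dd a-a\,\dd G.
\]
Up to $O(\eps^2)$ this form is a polynomial of degree at most $5r+1\le6r$ in $y$. So by \eqref{eq:jet} its size is $\lesssim\eta$ on all of $D_{b'-\rho}$.

By \eqref{eq:poly} and \eqref{eq:lower}, each box $Q\subset D_{b'-\rho}$ of radius $\rho$ carries a constant $c_Q$ such that $|a-c_QG|\lesssim\eta$ on $Q$. If the centers of two such boxes $Q,Q'$ are at distance at most $\rho/2$, then $Q\cap Q'$ contains a box, so $|c_Q-c_{Q'}|\lesssim\eta$. For the box centered at $O$ we have $a=0$, so $|c_Q|\lesssim\eta$. Every other box is joined to this one by a chain of length $\lesssim1$, along which the errors add. Hence $|\alpha_i(N)|\lesssim\eta$ on $D_{b'-\rho}$, for every $i$. Since $\alpha_i(X^+)=0$, also $|\alpha_i(A)|\lesssim\eta$ there.

Let $Z$ be the complex vector field whose contraction with the volume form is $\Omega$. The last two estimates give $|Z\wedge N|+|Z\wedge A|\lesssim\eta$, and so
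\[
|Z|\,|N\wedge A|\le C\big(|A|\,|Z\wedge N|+|N|\,|Z\wedge A|\big)\lesssim\eta.
\]
By \eqref{eq:poly}, \eqref{eq:lower} and the equivalence of norms on boxes, $\|N\wedge A\|_1\lesssim\eta$ on $D_{b'-\rho}$. Lemma~\ref{lem:homol}~d) gives $|N|\lesssim\eta$ on this set. Finally, pass from each box of radius $\rho$ in $D_{b'-\rho}$ to the concentric box of radius $3\rho$, using the equivalence of norms once more. We get $|N|\lesssim\eta=\sigma\eps^{\kappa/2}$ on $D_{b'+\rho}$, and therefore $|N|\le\sigma$ there.
\end{proof}

This completes the proof of Proposition~\ref{prop:step}, and with it the proof of Theorem~\ref{thm:main}.

\begin{Remark}
The logarithmic nature of the $\omega_i$ was used only in Proposition~\ref{prop:formal}. If $X$ is already known to be formally orbitally equivalent to a non-zero semisimple linear field satisfying (D), then the conclusion holds for arbitrary closed forms $\omega_i=\alpha_i/G$ with $\alpha_i(X)=0$, provided that $G$ and the $\alpha_i$ are smooth and that $G$ and $\Omega$ are not flat at $O$.
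\end{Remark}

\section{The non-Diophantine case}\label{sec4}

We now show that condition (D) is exactly the right one, for each linear part separately.

\begin{thm}\label{thm:sharp}
Let $A$ be a semisimple linear vector field on $\bbR^n$ which does not satisfy {\rm (D)}. Then there is a smooth vector field $X$, with $X-A$ flat at $O$, which satisfies conditions {\rm i)} and {\rm ii)} of Theorem~{\rm\ref{thm:main}} but is not smoothly orbitally equivalent to a linear vector field near $O$.
\end{thm}

\begin{proof}
We will conjugate $A$ by a map which is only finitely differentiable, but whose components are quotients of smooth functions.

Since (D) fails, we have $d\ge2$, and there are $a$, $\lambda$ and a sequence $k_p\in\bbZ^d$ such that
\[
|k_p|\ge4^p,\qquad0<|\beta_p|\le|k_p|^{-p},\qquad\text{where }\beta_p=\ii\langle k_p,\nu\rangle+\langle a,\mu\rangle-\lambda.
\]
By shifting the $k_p$ we may replace the value $\lambda=0$ by $\lambda=\ii\nu_2$. Let $\zeta_j=|\zeta_j|e^{\ii\vartheta_j}$ be complex coordinates on the planes of $E^c$, with $A(\zeta_j)=\ii\nu_j\zeta_j$. The $\zeta_j$, $\bar\zeta_j$, $y_j$ and coordinates on $\ker A$ form a system of eigencoordinates $x_1,\dots,x_n$, with eigenvalues $\lambda_j$. We number them so that $x_1=\zeta_1$ and so that $x_2\in\{\zeta_2,y_1,\dots,y_m\}$ has eigenvalue $\lambda$. Let $e\in\bbC^n$ be the vector dual to $x_2$.

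Let $\Gamma\subset E^c$ be the torus on which all $|\zeta_j|=1$ and the component in $\ker A$ is zero. Take $\bbT^d$-invariant cut-off functions $\chi,\tilde\chi$ supported very near $\Gamma$, with $\chi=1$ near $\Gamma$ and $\tilde\chi=1$ on the support of $\chi$. Put $t_p=4^{-p}$, $\rho_p=|k_p|^{-\sqrt p}$, $M=2|a|+3$, $I=|\zeta_1|^2-|\zeta_2|^2$, and
\[
g=I^2+\sum_p\rho_p^2\,\tilde\chi(z/t_p),\qquad
w_p=\rho_p^M\,\frac{\rho_p^2}{I^2+\rho_p^2}\,\chi(z/t_p)\cdot2\operatorname{Re}\big(e^{\ii\langle k_p,\vartheta\rangle}y^ae\big).
\]
The supports for different $p$ are disjoint. Both $|k_p|$ and $1/t_p$ are $\rho_p^{-o(1)}$, and $|\beta_p|\le\rho_p^{\sqrt p}$. So for each fixed $j$ we have, on $|y|\le1$,
\[
\|w_p\|_j\le\rho_p^{M-j-o(1)},\qquad\|gw_p\|_j\le\rho_p^{M+2-o(1)},\qquad\|[A,w_p]\|_j\le\rho_p^{\sqrt p-j}
\]
for large $p$. Let $w=\sum w_p$. Then $\Psi=\id+w$ is a $C^1$ diffeomorphism near $O$, smooth outside $\{z=0\}$. The function $g$, the field $gw$ and the field
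\[
X=\Psi^*A=A-(\mathrm{Id}+Dw)^{-1}[A,w]
\]
are smooth, and $g-I^2$, $gw$ and $X-A$ are flat at $O$. Hence each $G_j=g\cdot(x_j\circ\Psi)$ is smooth, with Taylor series $I^2x_j$. The functions $(G_j/g)(G_1/g)^{-\lambda_j/\lambda_1}$, $j\ge2$, are first integrals of $X$ which satisfy i) and ii).

Suppose that a smooth local diffeomorphism $\Phi$ linearizes $X$ orbitally. We may assume that $\Phi$ is tangent to the identity at $O$. Its components $\Phi_j=x_j\circ\Phi$ then satisfy $X(\Phi_j)=U\lambda_j\Phi_j$ for some function $U$. Since $x_1\circ\Psi=x_1$, we also have $X(x_1)=\lambda_1x_1$. On a cone $|x_1|>c|x|$ which contains $\Gamma$, consider near $O$ the function
\[
u=\Phi_2\cdot(\Phi_1/x_1)^{-\lambda/\lambda_1}.
\]
It satisfies $X(u)=\lambda u$. Moreover $\dd u\to\dd x_2$ as $x\to O$, and its derivatives of order $j$ are bounded by $C_j|x|^{-j}$.

For a function $\phi$ near the torus $t_p\Gamma$, let $\phi^{[p]}(z)$ be the $k_p$-th Fourier component of the coefficient of $y^a$ in its Taylor series in $y$. We have $A(u\circ\Psi^{-1})=\lambda\,u\circ\Psi^{-1}$ and $\beta_p\ne0$, so $(u\circ\Psi^{-1})^{[p]}=0$. On the other hand, near $t_p\Gamma$ the function $u\circ\Psi^{-1}$ differs from $u-\dd u(w_p)$ in $C^{|a|}$ by at most $\rho_p^{-o(1)}\|w_p\|_{|a|+1}^2\le\rho_p^{M+1-o(1)}$. Consider the curve in $E^c$ given by $\zeta_1=(t_p^2+I)^{1/2}$, $\zeta_2=\dots=\zeta_d=t_p$, with zero component in $\ker A$. On this curve, for $|I|\le C\rho_p$, we obtain
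\begin{equation}\label{eq:mode}
u^{[p]}=(\dd u(w_p))^{[p]}+o(\rho_p^M)=\rho_p^M\Big(\frac{\rho_p^2}{I^2+\rho_p^2}+o(1)\Big).
\end{equation}

The sequence $1/(1+j^2)$, $j\in\bbZ$, is not polynomial, so one of its finite differences of order $M+1$ is a number $c_0\ne0$. Take the corresponding difference of \eqref{eq:mode} at the points $I=j\rho_p$. The right-hand side gives $\rho_p^M(c_0+o(1))$. The left-hand side gives at most $\rho_p^{M+1-o(1)}$, because the derivative of order $M+1$ of $u^{[p]}$ in $I$ is bounded by a fixed power of $1/t_p$. This is a contradiction.
\end{proof}

\begin{Remark}
Both parts of condition ii) are needed, even for smooth first integrals in the plane. The Hamiltonian field of $y^2+e^{-1/x^2}$ has an isolated zero, while its nilpotent linear part vanishes on a line. The resonant saddle $x\,\partial/\partial x+(xy-1)y\,\partial/\partial y$ is not orbitally linearizable even formally, although it has the flat first integral $\exp\big(-(\log|x|+1/(xy))^2\big)$, whose differential is non-zero almost everywhere.
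\end{Remark}

\end{document}
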